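# The CEO problem with inter-block memory: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gauss-Markov source is tracked without delay from the rate-limited messages of $K$ isolated, noisy observers. The main theorem of Kostina and Hassibi gives a formula for the minimum sum rate. That theorem cannot be proved as stated, because it is false: the formula holds for all admissible distortions if and only if there is one observer or the source is memoryless.

We give a short, self-contained proof of a replacement. It bounds the sum rate on both sides for arbitrary noise powers, and the bounds meet if the source is memoryless or the observation channels are identical. It therefore recovers every case in which the original theorem holds. It also gives the correct rate, and tightness of the Berger-Tung inner bound, for any number of identical observers. The exact rate for unequal channels and a source with memory remains open.

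The converse uses the Cauchy-Schwarz inequality at each frequency and Poisson's integral formula. The general coding theorem follows from one sampling lemma.

## I. Introduction

In the causal Gaussian CEO problem [1], the source and the observations are the $n$-dimensional vectors
$$X_i=aX_{i-1}+V_i,\qquad Y_i^k=X_i+W_i^k,\quad k\in[K]. \tag{1}$$
The vectors $X_1$, $V_i$, $W_i^k$ are independent, with i.i.d. centered Gaussian components. The components of $V_i$ have variance $1$, and those of $W_i^k$ have variance $1/s_k\in(0,\infty)$. We take $a\ge0$. Rescaling and changing signs at odd times show that these normalizations lose nothing. At each time every observer sends a message, and the decoder immediately estimates $X_i$. We write $R_{\rm CEO}(d)$ for the least sum rate that attains mean squared error $d$ over a long horizon.

The one-round problem is due to Berger, Zhang and Viswanathan [2]. Its Gaussian case was solved by Oohama [3] and by Prabhakaran, Tse and Ramchandran [4]. Wang, Chen and Wu [5] gave a converse based on estimation theory, and Ekrem and Ulukus [6] gave one based on Fisher information. Sources with memory were treated without a causality constraint in [7].

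With a causality constraint, the single-observer problem goes back to Gorbunov and Pinsker [8], and to [9] for noisy observations. Recent lower bounds for several sensors in a control loop appear in [10]. For (1), put $\bar u=a^2u+1$ and $s=\sum_ks_k$. Let $\sigma_X^2=1/(1-a^2)$ if $a<1$, and $\sigma_X^2=\infty$ otherwise. The steady-state Kalman errors $p_k$ (observer $k$ alone) and $p$ (all observers) are the positive solutions of
$$\frac1{p_k}-\frac1{\bar p_k}=s_k,\qquad \frac1p-\frac1{\bar p}=s. \tag{2}$$
Kostina and Hassibi [1, Th. 4] assert that for $p<d<\sigma_X^2$, $R_{\rm CEO}(d)$ equals
$$R_{\rm KH}(d)=\frac12\log\frac{\bar d}{d}+\min\sum_{k=1}^KT_k(d_k),\qquad T_k(u)=\frac12\log\frac{1-p_k/\bar u}{1-p_k/u}, \tag{3}$$
where the minimum is over $d_k\in[p_k,\sigma_X^2]$ with
$$\frac1d\le\frac1p-\sum_{k=1}^K\Big(\frac1{p_k}-\frac1{d_k}\Big). \tag{4}$$

Our first contribution is to determine when this assertion is true. An example shows that it can fail. Take $a=1$, $s_k=1/12$ and $d=12$. Then $p_k=3$, and
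$$T_k(u)=\frac12\log\Big(1+\frac3{(u-3)(u+1)}\Big)$$
is decreasing. With one observer, (4) allows $d_1=12$, and (3) equals $\frac12\log\frac{50}{45}$. With two observers, $p=2$ and (4) reads $1/d_1+1/d_2\ge1/4$. Some $d_k$ is then at most $8$, so (3) is at least $\frac12\log\frac{52}{45}$. But a second observer, who may stay silent, cannot raise the minimum sum rate.

The proof in [1, Sec. III-D] fuses the local Kalman estimates by a lemma derived for observations that are independent given $X_i$. The observers' histories are independent given the whole trajectory, but not given $X_i$ alone. In the example, that lemma would give $p=3/2$.

Our second contribution is a corrected theorem with a short proof (Theorem 2). The proof needs no causal rate-distortion or causal Wyner-Ziv theorem. We run the one-round converse of [3]–[6] at each frequency, and we express causality by the fact that a certain cross-spectrum is a polynomial. The resulting distortion constraint resembles the closed forms of Yao [11] and Snyders [12] for the error of a causal linear filter. Here it is proved for arbitrary codes.

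Our third contribution is a short proof of the general Berger-Tung bounds [1, Th. 1], with a repaired integrability hypothesis. It replaces the likelihood coders and binning analysis of [1] by the Poisson matching method of Li and Anantharam [13], which Liu and Li [14] developed for general networks.

Section II proves the general bounds, Section III treats the Gaussian problem, and Section IV settles when (3) is valid.

*Notation:* Logarithms are natural, $[m]=\{1,\dots,m\}$, and $A_{[m]}=(A_1,\dots,A_m)$. The $j$-th component of a block $A$ is $A(j)$. Sans-serif letters denote single-letter variables, and $\mathcal D$ is the unit delay.

## II. Sum rate via directed information

### A. Operational problem setting

In this section the alphabets are standard Borel spaces and $\mathsf d\ge0$ is any per-letter distortion. Across their $n$ components, the source and observations are i.i.d. copies of $(\mathsf X,\mathsf Y)=(\mathsf X_{[t]},\mathsf Y_{[t]}^{[K]})$.

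At time $i\in[t]$, observer $k$ forms $B_i^k\in[M_i^k]$ from $Y_{[i]}^k$, and the decoder forms $\hat X_i$ from $B_{[i]}^{[K]}$. Private randomness is allowed. The distortion of the code is $\frac1{nt}\sum_{i,j}\mathbb E\,\mathsf d(X_i(j),\hat X_i(j))$.

Rates $R^1,\dots,R^K$ are achievable at distortion $d$ if, for every $\gamma>0$ and all large $n$, some code has distortion at most $d+\gamma$ and $\sum_i\log M_i^k\le ntR^k$ for each $k$. Let $R_t(d)$ be the infimum of $\sum_kR^k$ over achievable rates, and let $R_{\rm CEO}(d)=\limsup_tR_t(d)$.

### B. Berger-Tung bounds with inter-block memory

Consider causal kernels from $\mathsf Y$ to $\mathsf U=\mathsf U_{[t]}^{[K]}$ and from $\mathsf U$ to $\hat{\mathsf X}$, with $\frac1t\sum_i\mathbb E\,\mathsf d(\mathsf X_i,\hat{\mathsf X}_i)\le d$. There is no feedback, so the directed information $I(\mathsf Y\to\mathsf U)$ equals $I(\mathsf Y;\mathsf U)$. Following [1], we minimize $\frac1tI(\mathsf Y;\mathsf U)$ in two ways:

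- $\overline{\mathsf R}_t(d)$ is the infimum subject to $P_{\mathsf U|\mathsf Y}=\prod_{i,k}P_{\mathsf U_i^k|\mathsf Y_{[i]}^k,\mathsf U_{[i-1]}^k}$.
- $\underline{\mathsf R}_t(d)$ is the infimum subject only to each $P_{\mathsf U_{[t]}^k|\mathsf Y}$ being a causal kernel from $\mathsf Y_{[t]}^k$.

For achievability we assume that the reproduction alphabet is an increasing union of measurable sets $\hat{\mathcal A}_m$, and that there are functions $\rho_m$ with
$$\sup_{\hat x\in\hat{\mathcal A}_m}\mathsf d(x,\hat x)\le\rho_m(x),\qquad\mathbb E\rho_m(\mathsf X_i)<\infty\quad\text{for all }m,i. \tag{5}$$
This holds for bounded distortions. It holds for (1) under squared error, with $\hat{\mathcal A}_m=[-m,m]$.

**Theorem 1 (Berger-Tung bounds).** *We have $\underline{\mathsf R}_t(d+)\le R_t(d)$. Under (5), also $R_t(d)\le\overline{\mathsf R}_t(d)$.*

By time sharing, $\underline{\mathsf R}_t$ is convex. Its right limit $\underline{\mathsf R}_t(d+)$ therefore equals $\underline{\mathsf R}_t(d)$, except possibly at the left endpoint of the interval where it is finite.

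### C. Theorem 1: proof of converse

Given a code, let $J$ be independent and uniform on $[n]$. Put $(\mathsf X,\mathsf Y,\hat{\mathsf X})=(X(J),Y(J),\hat X(J))$ and $\mathsf U_i^k=(J,B_i^k)$. Then $\mathsf U_{[i]}^k$ is a function of $\mathsf Y_{[i]}^k$ and of randomness independent of $(\mathsf X,\mathsf Y)$. This choice is thus admissible for $\underline{\mathsf R}_t$ at the distortion of the code. Since the components are independent,
$$nI(\mathsf Y;\mathsf U)=\sum_jI(Y(j);B)\le I(Y;B)\le\sum_{i,k}\log M_i^k,$$
where $B$ collects all messages. ∎

### D. Theorem 1: proof of achievability

The following is a variant of the Poisson matching lemma [13].

**Lemma 1.** *Let $f,g$ be probability densities with respect to a probability measure $\mu$. Take a Poisson process of points $(u,m,\tau)$ with intensity $\mu\otimes\mathrm{Unif}[M]\otimes\mathrm{Leb}_{(0,\infty)}$. Let $(U,B,T)$ be the point minimizing $\tau/f(u)$. Among the points with $m=B$, let $\hat U$ be the first coordinate of the one minimizing $\tau/g(u)$. Then $U$ has density $f$, and*
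$$\mathbb P[\hat U\ne U\mid U]\le\frac{f(U)}{Mg(U)}.$$

*Proof.* We use the Mecke equation [15]: a Poisson process $\Pi$ of intensity $\Lambda$ satisfies $\mathbb E\sum_{x\in\Pi}\varphi(x,\Pi\setminus\{x\})=\int\mathbb E\varphi(x,\Pi)\,\Lambda(dx)$ for $\varphi\ge0$.

The region $\{\tau'/f(u')<r\}$ has intensity $r$. Hence a point at $(u,m,\tau)$ is selected with probability $e^{-\tau/f(u)}$, which integrates over $\tau$ to $f(u)$.

Given that it is selected, the other points form a Poisson process with one region deleted. The expected number of them with label $m$ and $\tau'/g(u')\le\tau/g(u)$ is at most $\tau/(Mg(u))$. The bound follows from $\int_0^\infty\tau e^{-\tau/f(u)}d\tau=f(u)^2$. ∎

Fix kernels admissible for $\overline{\mathsf R}_t(d)$ with $I(\mathsf Y;\mathsf U)<\infty$. Order the pairs $(i,k)$ lexicographically, and let $\mathsf U_<$ be the variables preceding $\mathsf U_i^k$. The numbers $r_i^k=I(\mathsf Y;\mathsf U_i^k|\mathsf U_<)$ sum to $I(\mathsf Y;\mathsf U)$. Fix $\delta>0$.

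At step $(i,k)$, apply Lemma 1 with fresh shared randomness and $M_i^k=\lceil e^{n(r_i^k+\delta)}\rceil$. For $\mu$, $f\mu$ and $g\mu$, take the $n$-fold products of the conditional laws of $\mathsf U_i^k$ given, respectively,
$$\mathsf U_{[i-1]}^k,\qquad(\mathsf Y_{[i]}^k,\mathsf U_{[i-1]}^k),\qquad\mathsf U_<.$$
The density $f$ exists almost surely because the mutual information is finite. So does $g$, which is a conditional average of $f$. The shared points are drawn with $u$ uniform on $[0,1]$ and mapped to the law $\mu$ by a measurable map depending on $U_{[i-1]}^k$. The observer selects $U_i^k$ and sends its label. The decoder applies its rule using the blocks it has already decoded.

By Lemma 1, $(X,Y,U)$ has exactly the law of $n$ independent copies of $(\mathsf X,\mathsf Y,\mathsf U)$. So $\log(f/g)(U_i^k)$ is a sum of $n$ i.i.d. terms of mean $r_i^k$. The first decoding error occurs at step $(i,k)$ with probability at most $\mathbb E\min\{1,f/(M_i^kg)\}$. This tends to $0$ by the law of large numbers.

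The decoder applies the reproduction kernel to each component, and replaces every output outside $\hat{\mathcal A}_m$ by a fixed letter of $\hat{\mathcal A}_1$. For large $m$, the replacement adds at most $\gamma/2$ to the distortion. Decoding errors add at most $\max_{i,j}\mathbb E[\rho_m(X_i(j))1\{\text{error}\}]$, which tends to $0$ by (5). Fix a realization of the shared randomness whose distortion is no worse than average, and let $\delta\downarrow0$. ∎

### E. A remark on the integrability hypothesis

In place of (5), [1, Th. 1] assumes a finite moment of order greater than one for the distortion of a single reproduction sequence. This does not suffice. We adapt an observation on erasure distortion due to Chia and Chong (see [16]).

Let $t=1$, and let $\mathsf Y^1,\mathsf Y^2$ be dependent uniform bits with all four values possible. Let $\mathsf X=(\mathsf Y^1,\mathsf Y^2,\mathsf T)$, where $\mathsf T>0$ is independent of the bits and has infinite mean. A correct guess of the two bits costs $0$, an erasure costs $1$, and a wrong guess costs $\mathsf T$. The erasure meets the moment condition, and $\overline{\mathsf R}_1(0)\le H(\mathsf Y^1,\mathsf Y^2)<2\log2$.

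A code of finite distortion never guesses wrongly. The observations consistent with given messages form a product set, so at every unerased position $B^k$ alone determines $Y^k(j)$. Distortion $\gamma$ thus forces $H(Y^k|B^k)\le n\gamma\log2$. Hence $R_1(0)=2\log2$.

## III. Gaussian rate-distortion function

### A. Problem setup

We return to (1). Write $z=e^{\mathrm j\theta}$ and $S=|1-az|^{-2}$, and let $\int$ denote the average over $\theta\in[-\pi,\pi]$.

An *allocation* is a family of even measurable functions $0\le\omega_k(\theta)\le s_k$, with sum $\omega=\sum_k\omega_k$. One may read $\omega_k(\theta)$ as the precision with which observer $k$ reports frequency $\theta$. The allocation is *proportional* if $\omega_k=\alpha_k\omega$ for constants $\alpha_k\ge0$ summing to $1$. Its cost is
$$\mathcal R=\frac12\int\Big[\log\Big(\frac1S+\omega\Big)+\sum_k\log\frac{s_k}{s_k-\omega_k}\Big]. \tag{6}$$
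Define also
$$\mathcal J(\omega)=\int S\log\Big(1+\frac1{S\omega}\Big),\qquad
\Psi(d)=\begin{cases}\dfrac{\log(\bar d-d)}{a^2-1},&a\ne1,\\[1mm] d,&a=1.\end{cases} \tag{7}$$
The function $\Psi$ is an increasing bijection from $[0,\sigma_X^2)$ to $[0,\infty)$, with $\Psi'(d)=1/(\bar d-d)$.

Let $R^-(d)$ be the infimum of $\mathcal R$ over allocations with $\mathcal J(\omega)\le\Psi(d)$. Let $R^+(d)$ be the same infimum over proportional allocations.

Equivalently, $R^-(d)$ is the value of the following convex program in $(D,\omega_1,\dots,\omega_K)$:
$$\begin{gathered}\inf\ \frac12\int\Big[\log\frac1D+\sum_k\log\frac{s_k}{s_k-\omega_k}\Big]\\ \text{subject to}\quad 0<D\le S,\quad\frac1D\le\frac1S+\omega,\quad\int S\log\frac S{S-D}\le\Psi(d).\end{gathered} \tag{8}$$
Indeed, lowering the $\omega_k$ until $1/D=1/S+\omega$ can only lower the objective.

*Notation:* For real or complex random $n$-vectors, $\langle A,C\rangle=\frac1n\mathbb E[C^*A]$ and $\|A\|^2=\langle A,A\rangle$.

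### B. Main result

**Theorem 2 (Gaussian sum rate).** *For all $a$, $K$, $s_1,\dots,s_K$ and $p<d<\sigma_X^2$,*
$$R^-(d)\le R_{\rm CEO}(d)\le\limsup_{t\to\infty}\overline{\mathsf R}_t(d)\le R^+(d). \tag{9}$$
*If $s_1=\dots=s_K$, or if $a=0$, all four quantities are equal.*

*Proof.* The middle inequality is Theorem 1. The other two are proved in Sections III-D and III-E.

If the $s_k$ are equal, replacing each $\omega_k$ by $\omega/K$ does not increase (6), by convexity. If $a=0$, then $S\equiv1$, and the variables in (8) may be replaced by their averages over $\theta$. In both cases proportional allocations suffice, so $R^-=R^+$. ∎

**Corollary 1 (Identical channels).** *Let $s_1=\dots=s_K$ and $p<d<\sigma_X^2$. For $\lambda>0$, let $\omega_\lambda(\theta)$ be the unique root in $(0,s)$ of*
$$\omega+K\omega\,\frac{\omega+1/S}{s-\omega}=\lambda. \tag{10}$$
*There is a unique $\lambda$ with $\mathcal J(\omega_\lambda)=\Psi(d)$, and for this $\lambda$,*
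$$R_{\rm CEO}(d)=\frac12\int\Big[\log\Big(\frac1S+\omega_\lambda\Big)+K\log\frac s{s-\omega_\lambda}\Big]. \tag{11}$$

*Proof.* The left side $L(\omega)$ of (10) increases from $0$ to $\infty$ on $(0,s)$. With $\omega_k=\omega/K$, the integrand of $2\mathcal R+\lambda\mathcal J$ has derivative
$$\frac{L(\omega)-\lambda}{\omega(\omega+1/S)},$$
so $\omega_\lambda$ minimizes it at every $\theta$. As $\lambda$ runs from $0$ to $\infty$, $\mathcal J(\omega_\lambda)$ decreases strictly and continuously from $\infty$ to $\mathcal J(s)$. By (2) and Lemma 2 below, $\mathcal J(s)=\Psi(p)$. ∎

### C. Spectral lemmas

**Lemma 2.** *If $0<u<\sigma_X^2$ and $y$ is the constant $1/u-1/\bar u$, then*
$$\int\log\Big(\frac1S+y\Big)=\log\frac{\bar u}u,\qquad\mathcal J(y)=\Psi(u).$$

*Proof.* We have $\frac1S+y=\frac{\bar u}u\big|1-\frac{au}{\bar u}z\big|^2$ with $au<\bar u$, which gives the first identity. Differentiating under the integral,
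$$\frac{d\mathcal J}{du}=-\frac1y\,\frac d{du}\int\log\Big(\frac1S+y\Big)=\frac1{yu\bar u}=\Psi'(u).$$
Finally, $\mathcal J(y)\le1/y\to0$ as $u\to0$. ∎

By Lemma 2, constant allocations make $R^-(d)$ finite for $p<d<\sigma_X^2$. By (8), it is a convex function of $\Psi(d)$. Hence $R^-$ is continuous on this interval.

**Lemma 3.** *Real random $n$-vectors $A_1,\dots,A_m$ with finite second moments satisfy*
$$h(A_{[m]})\le\frac{nm}2\int\log\Big(\frac{2\pi e}m\Big\|\sum_iA_iz^i\Big\|^2\Big).$$

*Proof.* Let $Q=(\langle A_i,A_l\rangle)_{i,l}$. The Gaussian maximum entropy bound and concavity of $\log\det$ give $h(A_{[m]})\le\frac n2\log\det(2\pi eQ)$. We may assume $Q$ is nonsingular. The unit vector $v=m^{-1/2}(z^i)_{i\le m}$ satisfies $\int vv^*=I/m$. By Jensen's inequality in an eigenbasis of $Q$,
$$\log\det Q=m\int v^*(\log Q)v\le m\int\log(v^*Qv).\qquad∎$$

**Lemma 4.** *Let $\Phi$ be analytic near the closed unit disk, with real coefficients. If $a\ne1$ and $b=\min\{a,1/a\}$, then*
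$$\int S\,\mathrm{Re}\,\Phi=\frac{\Phi(b)}{|1-a^2|},\qquad\int S\log|\Phi|\ge\frac{\log|\Phi(b)|}{|1-a^2|}.$$
*If $a=1$ and $\Phi(1)=0$, then $\int S\,\mathrm{Re}\,\Phi=-\Phi'(1)/2$.*

*Proof.* For $a\ne1$, $|1-a^2|S$ is the Poisson kernel at $b$. The function $\mathrm{Re}\,\Phi$ is harmonic, and $\log|\Phi|$ is subharmonic. For $a=1$, expand $\Phi$ in its power series and use Fejér's integral $\int S\,(1-\cos m\theta)=m/2$. ∎

### D. Proof of Theorem 2: converse

*1) Proof overview.* From a code we extract a spectrum $D$ of the smoothing error and an allocation $\omega_k$. We show that they nearly satisfy the constraints of (8), and that the rate is nearly at least its objective.

Take a code of horizon $t+1$, with times numbered $0,\dots,t$, and distortion at most $d+1/t$. By fixing private randomness, we may assume that the encoders are deterministic. Let $B$ collect all messages. Every error term below is uniform in $n$, $\theta$ and the code.

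Reveal the two endpoints of the source to the decoder:
$$\mathcal F_i=\sigma(X_0,\text{ messages up to time }i)\quad(i<t),\qquad\mathcal F_t=\sigma(X_0,X_t,B).$$
Define
$$\hat X_i=\mathbb E[X_i|\mathcal F_i],\quad e_i=X_i-\hat X_i,\quad\hat V_i=\hat X_i-a\hat X_{i-1},\quad\tilde X_i=X_i-\mathbb E[X_i|\mathcal F_t].$$
Then $e_0=e_t=\tilde X_t=0$, and
$$d':=\frac1t\sum_{i=1}^t\|e_i\|^2\le d+O(1/t).$$
In particular, $d'<\sigma_X^2$ for large $t$. For any sequence $A_i$, write $A(\theta)=t^{-1/2}\sum_{i=1}^tA_iz^i$. Put
$$D=\|\tilde X(\theta)\|^2,\qquad\nu=\frac1D-\frac1S.$$

*2) Using causality.* We claim that $D\le S$ and
$$\mathcal J(\nu)=\int S\log\frac S{S-D}\le\Psi(d'). \tag{12}$$

The $\hat V_i$ are martingale differences. In the identity $ae_{i-1}+V_i=\hat V_i+e_i$, the two terms on each side are orthogonal. Since $e_0=e_t=0$, summing over $i$ gives
$$\kappa^2:=\|\hat V(\theta)\|^2=1+(a^2-1)d',\qquad V(\theta)-\hat V(\theta)=(1-az)e(\theta). \tag{13}$$

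For $l>i$, $V_l$ is independent of $e_i$. Therefore
$$\ell(z):=\langle e(\theta),V(\theta)\rangle=\frac1t\sum_{1\le l\le i\le t}\langle e_i,V_l\rangle z^{i-l}$$
is a polynomial. Its value at $a$ is $\frac1t\sum_i\langle e_i,X_i-a^iX_0\rangle=d'$. By (13),
$$c(z):=\langle\hat V(\theta),V(\theta)\rangle=1-(1-az)\ell(z)$$
is also a polynomial. It satisfies $c(a)=\kappa^2$, and $c(1/a)=1$ if $a>0$.

The vector $\hat V(\theta)$ is $\mathcal F_t$-measurable, so (13) gives $V(\theta)-\mathbb E[V(\theta)|\mathcal F_t]=(1-az)\tilde X(\theta)$. By Cauchy-Schwarz, on the unit circle,
$$|c|^2\le\kappa^2\,\big\|\mathbb E[V(\theta)|\mathcal F_t]\big\|^2=\kappa^2\,(1-D/S).$$
Thus $D\le S$ and $\mathcal J(\nu)\le\int S\log(\kappa^2/|c|^2)$.

If $a\ne1$, Lemma 4 bounds the last integral by
$$\frac{\log(\kappa^2/c(b)^2)}{|1-a^2|}=\frac{\log\kappa^2}{a^2-1}=\Psi(d').$$
If $a=1$, then $\kappa=1$, $|c|\le1$ and $c(1)=1$. Fatou's lemma, together with Lemma 4 for $r<1$ in place of $a$, bounds the integral by
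$$\lim_{r\uparrow1}\frac{-2\log c(r)}{1-r^2}=c'(1)=\ell(1)=d'.$$
This proves (12).

*3) Linking $D$ to the observers.* Let $\mathcal G=\sigma(X_0,\dots,X_t,B)$, and put
$$\hat W_i^k=\mathbb E[W_i^k|\mathcal G],\qquad\omega_k=s_k^2\|\hat W^k(\theta)\|^2\in[0,s_k].$$
Given the source trajectory, the noise-message pairs of different observers are independent. So the sequences $\hat W^k$ are conditionally independent and conditionally centered. They are therefore orthogonal to each other and to $V$.

For $1\le i<t$, define
$$\xi_i=V_i-aV_{i+1}-\sum_ks_kW_i^k,$$
and set $\xi_t=0$. From (1), for $1\le i<t$ and $0\le l\le t$,
$$\mathrm{Cov}(\xi_i,X_l)=1\{i=l\}\,I,\qquad\mathrm{Cov}(\xi_i,Y_l^k)=0.$$
By joint Gaussianity, $\xi$ is independent of $(Y,X_0,X_t)$, and hence of $\mathcal F_t$. It follows that $\langle\xi(\theta),\tilde X(\theta)\rangle=1-1/t$.

Since $\tilde X$ is $\mathcal G$-measurable, we may replace $\xi(\theta)$ in this inner product by $\mathbb E[\xi(\theta)|\mathcal G]$. Up to boundary terms of norm $O(t^{-1/2})$, that vector is
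$$(1-a/z)V(\theta)-\sum_ks_k\hat W^k(\theta),$$
whose squared norm is $1/S+\omega\le(1+a)^2+s$. Cauchy-Schwarz now shows that $D$ is bounded away from $0$ and that
$$\nu\le\omega+\eta s,\qquad\text{for a constant }0<\eta=O(t^{-1/2}). \tag{14}$$

*4) Bounding the rate.* Let $W=W_{[t]}^{[K]}$. Apply the chain rule in the order $X_t$, $X_{[t-1]}$, $W$. Subtracting the estimates and then dropping the conditioning gives
$$\begin{aligned}\sum_{i,k}\log M_i^k&\ge I(X_{[t]},W;B\mid X_0)\\&\ge h(V_{[t]},W)-h(X_t-a\hat X_{t-1})-h(\tilde X_{[t-1]})-\sum_kh(W_{[t]}^k-\hat W_{[t]}^k).\end{aligned}$$
The first term equals $\frac{nt}2[\log(2\pi e)+\sum_k\log(2\pi e/s_k)]$. The second entropy is at most $\frac n2\log(2\pi e(1+a^2td'))$. Lemma 3 bounds the remaining entropies, with spectra $\frac t{t-1}D$ and $(s_k-\omega_k)/s_k^2$. As $D$ is bounded below, we obtain
$$\frac1{nt}\sum_{i,k}\log M_i^k\ge\frac12\int\Big[\log\Big(\frac1S+\nu\Big)+\sum_k\log\frac{s_k}{s_k-\omega_k}\Big]-O\Big(\frac{\log t}t\Big). \tag{15}$$

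It remains to absorb $\eta$. Replace each $\omega_k$ by $(1-\eta)\omega_k+\eta s_k$. This raises the sum over $k$ in (15) by $-K\log(1-\eta)=o(1)$. By (14), the new functions add up to at least $(1-\eta)\nu$. Scale them down pointwise until their sum is exactly $(1-\eta)\nu$.

The resulting allocation costs at most the left side of (15) plus $o(1)$. By concavity of the logarithm and (12),
$$\mathcal J((1-\eta)\nu)\le\frac{\mathcal J(\nu)}{1-\eta}\le\Psi(d)+o(1).$$
Continuity of $R^-$ gives $\liminf_tR_t(d)\ge R^-(d)$. ∎

### E. Proof of Theorem 2: achievability

*1) Smoothing the allocation.* Take a proportional allocation of finite cost with $\mathcal J(\omega)\le\Psi(d)$. Let $\beta=\min_ks_k/\alpha_k$, so that $\omega<\beta$ almost everywhere.

Replace $\omega$ by $(1-\eta)\omega+\eta\beta$. This makes the constraint strict, and raises the cost by $o(1)$ as $\eta\downarrow0$. Next truncate $\omega$ slightly below $\beta$, and then pass to a Fejér mean of high order. Fejér means preserve upper and lower bounds and converge almost everywhere, and the integrand of $\mathcal J$ is at most $1/\omega$.

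By dominated convergence, at arbitrarily small extra cost we may thus assume that $\omega$ is an even trigonometric polynomial with $0<\omega<\beta$, and that $\mathcal J(\omega)=\Psi(d')$ for some $d'<d$.

The Fejér-Riesz theorem now gives real polynomials $G,F$, positive at $0$ and without zeros in the closed unit disk, such that on the circle
$$|G|^2=\omega,\qquad|F|^2=1/S+\omega.$$

*2) The test channels.* For $i\le0$, put $\mathsf X_i=0$ and let each observer generate its own noise samples $\mathsf Y_i^k=\mathsf W_i^k$. For $i\ge1$, set
$$\mathsf U_i^k=\sqrt{\alpha_k}\,(G(\mathcal D)\mathsf Y^k)_i+\mathsf Z_i^k,$$
where the $\mathsf Z^k$ are independent stationary Gaussian noises with spectra $1-\omega_k/s_k>0$. These kernels are causal and separate.

Each $\mathsf U^k$ is $\sqrt{\alpha_k}\,G(\mathcal D)\mathsf X$ plus unit white noise, independent across $k$. An orthogonal change of the $K$ coordinates therefore turns $\mathsf U$ into $K-1$ unit white noises together with
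$$\mathsf U^\circ=\sum_k\sqrt{\alpha_k}\,\mathsf U^k=G(\mathcal D)\mathsf X+\mathsf N,$$
where $\mathsf N$ is unit white noise. We set $\mathsf U_i^\circ=\mathsf N_i=0$ for $i\le0$.

*3) Rate.* By the Kolmogorov-Szegő formula, a stationary Gaussian sequence with continuous positive spectrum $\phi$ has entropy rate $\frac12\int\log(2\pi e\phi)$.

On sequences indexed by $[t]$, the map $1-a\mathcal D$ has determinant $1$. Apart from finitely many initial samples, $(1-a\mathcal D)\mathsf U^\circ$ is stationary with spectrum $\omega+1/S$. Hence
$$\limsup_t\frac1tI(\mathsf Y;\mathsf U)\le\limsup_t\frac1t\Big[h(\mathsf U)-\sum_kh(\mathsf Z_{[t]}^k)\Big]\le\mathcal R.$$

*4) Distortion.* Let $\psi=G/F$ and $\kappa=\sqrt{1+(a^2-1)d'}$. Then
$$\Psi(d')=\mathcal J(\omega)=\int S\,\mathrm{Re}(-2\log\psi).$$
The function $\psi$ is positive on $[0,1]$. If $a=1$, then $\psi(1)=1$, because $1/S$ vanishes at $z=1$. Lemma 4 therefore gives
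$$\psi(a)=\kappa\ \ (a<1),\qquad\psi(1/a)=1/\kappa\ \ (a\ge1),\qquad\psi'(1)=d'\ \ (a=1). \tag{16}$$

Use the causal decoder $\hat{\mathsf X}=(\kappa/F)(\mathcal D)\,\mathsf U^\circ$. With $\mathsf V_1=\mathsf X_1$ and $\mathsf V_i=0$ for $i\le0$, its error is
$$\mathsf X-\hat{\mathsf X}=\frac{1-\kappa\psi(\mathcal D)}{1-a\mathcal D}\,\mathsf V-\frac\kappa{F(\mathcal D)}\,\mathsf N.$$
Both filters are stable, since for $a\ge1$ the pole at $1/a$ cancels by (16). Using $1/|F|^2=S(1-|\psi|^2)$, we see that the mean squared error at time $i$ converges to
$$\int\Big[S|1-\kappa\psi|^2+\frac{\kappa^2}{|F|^2}\Big]=\int S\,\mathrm{Re}\,(1+\kappa^2-2\kappa\psi)=d'.$$
The last equality follows from Lemma 4 and (16): the integral is $|1-\kappa^2|/|1-a^2|$ if $a\ne1$, and $\psi'(1)$ if $a=1$.

Since $d'<d$, these kernels are admissible for $\overline{\mathsf R}_t(d)$ for all large $t$. Thus $\limsup_t\overline{\mathsf R}_t(d)\le R^+(d)$. ∎

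## IV. Validity of the Kostina-Hassibi formula

**Theorem 3.** *Fix $a$, $K$ and $s_1,\dots,s_K\in(0,\infty)$. If $K=1$ or $a=0$, then $R_{\rm CEO}(d)=R_{\rm KH}(d)$ for all $p<d<\sigma_X^2$. In every other case,*
$$\liminf_{d\uparrow\sigma_X^2}\big[R_{\rm KH}(d)-R_{\rm CEO}(d)\big]>0.$$

*Proof.* *Case $a=0$.* By the proof of Theorem 2, constant allocations are optimal. The constraint $\mathcal J(\omega)\le\Psi(d)$ reads $1+\omega\ge1/d$, and we may impose equality. Substitute $1/d_k=1+\omega_k$. Since $1/p_k=1+s_k$ and $1/p=1+s$, the constraint becomes (4) and the cost (6) becomes (3).

For the remaining cases, let $a>0$, $x_0=1/\sigma_X^2$, and
$$q(x)=x-\frac x{a^2+x},\qquad\text{so that}\quad q(1/u)=\frac1u-\frac1{\bar u}.$$
On $[x_0,\infty)$, $q$ is strictly convex and increasing, and $q(x_0)=0$. Moreover,
$$T_k(u)=\frac12\log\Big(1+\frac{q(1/u)}{1/p_k-1/u}\Big).$$
So $T_k$ decreases strictly to $0$ as $u$ rises from $p_k$ to $\sigma_X^2$.

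*Case $K=1$.* The minimum in (3) is attained at $d_1=d$, which gives $R_{\rm KH}(d)=\frac12\log\frac{\bar d-p}{d-p}$.

Equation (10) reads $\lambda=\omega_\lambda(s+1/S)/(s-\omega_\lambda)$. It implies
$$\frac{s(1/S+\omega_\lambda)}{s-\omega_\lambda}=\frac1S+\lambda,\qquad1+\frac1{S\omega_\lambda}=\Big(1+\frac1{Ss}\Big)\Big(1+\frac1{S\lambda}\Big).$$
Write $\lambda=q(1/u)$. Corollary 1 and Lemma 2 give $R_{\rm CEO}(d)=\frac12\log(\bar u/u)$ and $\Psi(d)=\Psi(p)+\Psi(u)$. The latter means $u=(d-p)/(\bar p-p)$. Hence $\bar u/u=(\bar d-p)/(d-p)$, as required.

*Case $K\ge2$.* The function $q^{-1}-x_0$ is strictly concave and vanishes at $0$, so it is strictly subadditive. By (2),
$$\Delta:=\sum_k\Big(\frac1{p_k}-x_0\Big)-\Big(\frac1p-x_0\Big)>0.$$
Constraint (4) forces $\sum_k(1/d_k-x_0)>\Delta$. So some $k$ has $p_k\le d_k<d_*$, where $d_*=(x_0+\Delta/K)^{-1}<\sigma_X^2$. Consequently, for every admissible $d$,
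$$R_{\rm KH}(d)-\frac12\log\frac{\bar d}d\ \ge\min_{k:\,p_k<d_*}T_k(d_*)>0,$$
and this lower bound does not depend on $d$.

On the other hand, silence all observers but the first. For $d>p_1$, the case $K=1$ gives
$$R_{\rm CEO}(d)-\frac12\log\frac{\bar d}d\le T_1(d),$$
and $T_1(d)\to0$ as $d\uparrow\sigma_X^2$. ∎

## V. Conclusion

The formula of [1, Th. 4] is valid on its whole distortion range exactly when $K=1$ or $a=0$ (Theorem 3). One frequency-domain argument proves these cases. The same argument shows that the Berger-Tung inner bound is tight for any number of identical observers, and gives the rate (11) for stable and unstable sources alike.

For unequal channels and $a\ne0$ we have proved only the bounds (9). We do not determine the exact rate in that case, nor whether the inner bound is tight.
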